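\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\p}{\partial}
\newcommand{\pt}{\partial_\tau}
\newcommand{\pb}{\bar\partial}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Mo}{\mathring{M}}
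\newcommand{\no}{\mathring{n}}
\newcommand{\vo}{\mathring{v}}
\newcommand{\te}{\tilde\eta}
\newcommand{\tf}{\tilde f}
\newcommand{\td}{\tilde d}
\newcommand{\tU}{\tilde U}
\newcommand{\tW}{\tilde W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof for relativistic Euler with vacuum]
{A short proof of the a priori estimates for relativistic fluids with a physical vacuum boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the a priori estimate of Had\v zi\'c, Shkoller, and Speck for the
relativistic Euler equations with a physical vacuum boundary, in their Lagrangian norm and for
their equation of state $p=\rho^2$. The proof contains one energy identity, for the eighth
proper-time derivative of the flow map. The spatial derivatives are recovered by integration by
parts at fixed time, and the vorticity from a conservation law. No trace theorem, fractional
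Sobolev space, or smallness of the density is needed. We also prove that, at the initial time,
the norm controls the time derivatives of odd order that it omits.
\end{abstract}

\maketitle

\section{Introduction}

A relativistic gas surrounded by vacuum obeys the relativistic Euler equations in a region whose
boundary moves with the gas. At a \emph{physical vacuum} boundary, the square of the sound speed
vanishes like the distance to the boundary. The boundary can then accelerate, but the equations
degenerate on it. Had\v zi\'c, Shkoller, and Speck \cite[Theorem~1.1]{HSS} proved a local-in-time
a priori estimate for this problem in Lagrangian coordinates. Their argument commutes five families
of tangential operators through the equations, estimates the resulting error integrals case by case,
and recovers the remaining derivatives from Hodge-type and trace estimates.

In this article we prove their theorem by a shorter route. The energy estimate uses only the operator
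$\pt^8$, which does not act on the degenerate weight, and one product lemma covers all of the
nonlinear error terms. The only analytic results that we use without proof are the Sobolev,
Gagliardo--Nirenberg, Rellich, and Ehrling theorems on a slab or a cube.

\subsection{The Eulerian formulation}
Let $g=\mathrm{diag}(-1,1,1,1)$ be the Minkowski metric. We use it to identify vectors with covectors,
and we write $X\cdot Y=g(X,Y)$. The number density $n$ and the future-directed four-velocity $u$ satisfy
\begin{equation}\label{E:EULER}
\nabla_\mu(nu^\mu)=0,\qquad u^\nu\nabla_\nu(su_\mu)+\nabla_\mu s=0,\qquad u\cdot u=-1,
\end{equation}
where $s=(\rho+p)/n$ is the enthalpy per particle. As in \cite{HSS}, the equation of state is $p=\rho^2$
with $\rho=n/(1-n)$. Thus $s=(1-n)^{-2}$, $p=n^2s$, and the sound speed is given by $c_s^2=2n/(1-n)$.
The causality condition $c_s\le1$ reads $n\le 1/3$.

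\subsection{Initial data and the physical vacuum condition}
At time $x^0=0$ the gas occupies $\fM=\mathbb T^2\times[0,1]$, with density $\no$ and four-velocity $\vo$.
We replace the distance to $\p\fM$ by the comparable function
\[
d=y^3(1-y^3),\qquad\text{for which}\qquad (d')^2+4d=1,\quad d''=-2 .
\]
The physical vacuum condition says that $\no$ is comparable to $d$.

\subsection{Lagrangian formulation}
Let $\eta(\tau,y)$ be the flow of $u$, with $\eta(0,y)=(0,y)$, and put
\[
v=\pt\eta,\qquad a=\pt v,\qquad f=n\circ\eta,\qquad S=(1-f)^{-2},\qquad F=\no\,\vo^0 .
\]
The Lagrangian indices $K,L$ run from $0$ to $3$, with $\p_0=\pt$, and the indices $i,j,l$ run from $1$ to $3$.
Rectangular components carry the indices $\mu,\nu$. Repeated indices are summed. We write
$\pb=(\p_1,\p_2)$, $D=(\p_1,\p_2,\p_3)$, and $\bD=(\pt,D)$. Let $\M=\bD\eta$ and $\J=\det\M$, and define the covectors
$\A^K$ by $\A^K\cdot\p_L\eta=\delta^K_L$. Then $\nabla=\A^K\p_K$, and the Piola identity $\p_K(\J\A^K)=0$ holds.
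The vector $\xi=\A^0+v$ is orthogonal to $v$. At $\tau=0$,
\begin{equation}\label{E:TIMEZERO}
\J=\vo^0,\qquad \A^0\cdot\A^i=\frac{\vo^i}{(\vo^0)^2},\qquad
\A^0\cdot\xi=\xi\cdot\xi=1-\frac1{(\vo^0)^2}.
\end{equation}
In these variables \eqref{E:EULER} becomes
\begin{equation}\label{E:LAG}
f\J=F,\qquad \pt(Sv)+\nabla S=0,\qquad v\cdot v=-1 .
\end{equation}
This is the system of \cite{HSS}, where the second equation also appears multiplied by $F$.
The vorticity of $v$ is $\omega_{\mu\nu}=\nabla_\mu v_\nu-\nabla_\nu v_\mu$.

\begin{proposition}[\textbf{Three consequences of the momentum equation}]\label{P:FORMS}
A solution of \eqref{E:LAG} satisfies
\begin{gather}
\nabla f=b:=-\tfrac12(1-f)\,a-v\,\pt f, \label{E:GRAD}\\
F\,\pt^2\eta_\mu=\p_K\frac{\p\cL}{\p\M_K^\mu},\qquad\text{where}\quad
\cL=\frac{F^2\ell^2}{\J-F\ell},\quad \ell=\sqrt{-v\cdot v}, \label{E:VAR}\\
\omega_{\mu\nu}=S^{-1}\Omega_{ij}\A^i_\mu\A^j_\nu+a_\mu v_\nu-a_\nu v_\mu, \label{E:CAUCHY}
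\end{gather}
with an antisymmetric matrix $\Omega_{ij}(y)$ that does not depend on $\tau$. In \eqref{E:VAR}, $\cL$ is
differentiated as a function of the unconstrained matrix $\M$, and the result is evaluated at $\ell=1$.
\end{proposition}

\begin{proof}
Equation \eqref{E:GRAD} follows from $\nabla S=2S(1-f)^{-1}\nabla f$.

At $\ell=1$ we have $\cL_\ell=F(S-1)$ and $\cL_{\J}=-f^2S$. Hence
$\p\cL/\p\M_K=-\delta^K_0F(S-1)v-f^2S\J\A^K$. By the Piola identity and $\nabla(f^2S)=f\nabla S$,
equation \eqref{E:VAR} is $F$ times the second equation in \eqref{E:LAG}.

Let $\vartheta_K=Sv\cdot\p_K\eta$. Then $\vartheta_0=-S$, and since $v\cdot\p_Kv=0$, \eqref{E:LAG} gives
$\pt\vartheta_K=\p_K\vartheta_0$. So $\Omega_{KL}=\p_K\vartheta_L-\p_L\vartheta_K$ satisfies $\Omega_{0K}=0$ and
$\pt\Omega_{ij}=0$. The $\Omega_{KL}$ are the Lagrangian components of the exterior derivative of $Sv$.
Since $\nabla S=-Sa-v\pt S$, its rectangular components are $S(\omega_{\mu\nu}-a_\mu v_\nu+a_\nu v_\mu)$.
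This proves \eqref{E:CAUCHY}.
\end{proof}

By a \emph{smooth solution} we mean one with $\eta\in C^\infty([0,T_*]\times\fM)$, $\J>0$, and $f<1$.
Then $f$ is smooth as well, by \eqref{E:GRAD} and $\pt f=-f\pt\ln\J$.

\subsection{Notation}
We write $|\cdot|$ for the Euclidean norm of an array of components, $\|\cdot\|$ for the norm of $L^2(\fM)$ at
fixed $\tau$, and $\|u\|_{(\kappa)}=\|d^{\kappa/2}u\|$ for $\kappa\in\{0,1\}$. Integrals are taken over $\fM$ with respect to $dy$.
A space derivative counts as two time derivatives: the \emph{order} of
$\p^\alpha=\pt^{\alpha_0}\p_1^{\alpha_1}\p_2^{\alpha_2}\p_3^{\alpha_3}$ is
\[
|\alpha|=\alpha_0+2(\alpha_1+\alpha_2+\alpha_3),\qquad\text{and we set}\qquad
[u]_m=\sum_{1\le|\alpha|\le m}\|\p^\alpha u\| .
\]
The letter $Z$ denotes any of the tangential derivatives $\pt^{2k}\pb^{4-k}$, $0\le k\le4$, of order $8$.
Unless we say otherwise, the positive constants $c$ and $C$, and those implicit in $\lesssim$ and $O(\cdot)$,
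depend only on the number $\Mo$ in Theorem~\ref{T:MAIN}.

\subsection{Main result}
The square norm $\cS(\tau)$ of \cite{HSS} is the sum of the suprema over $[0,\tau]$ of the five quantities
\begin{equation}\label{E:NORM}
\begin{gathered}
\sum_{k=0}^4\|\pt^{2k}\eta\|_{H^{4-k}}^2,\qquad
\sum_{k=0}^3\|F\pt^{2k}(\J^{-2})\|_{H^{4-k}}^2,\\
\sum_Z\Big(\|F\,DZ\eta\|^2+\|\sqrt F\,\pt Z\eta\|^2\Big),\qquad
\|\omega\|_{H^3}^2,\qquad \|F\pb^4\omega\|^2 .
\end{gathered}
\end{equation}

\begin{theorem}[\textbf{A priori estimate}]\label{T:MAIN}
For each $\Mo\ge1$ there are $T>0$ and $C$ with the following property. If $\eta$ is a smooth solution of
\eqref{E:LAG} on $[0,T_*]\times\fM$ with
\begin{equation}\label{E:DATA}
\Mo^{-1}d\le\no\le\Mo d,\qquad \no\le\tfrac13,\qquad \|\no\|_{H^4}+\|\vo^0\|_{L^\infty}+\cS(0)\le\Mo,
\end{equation}
then $\cS(\tau)\le C\cS(0)$ for $0\le\tau\le\min(T,T_*)$.
\end{theorem}

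\begin{remark}
This contains \cite[Theorem~1.1]{HSS}. The hypotheses there are that $\no\in H^4$, that
$c_1\le\no/\mathrm{dist}(\cdot,\p\fM)\le c_2$, and that $\|\no\|_{L^\infty}\|\vo^0\|_{L^\infty}\le\varepsilon$ for a small
$\varepsilon<1/3$. They imply $\no\le1/3$ and $\|\vo^0\|_{L^\infty}\le1/c_1$. Hence $T$ and $C$ are determined by $\cS(0)$
and the constants $c_1$, $c_2$, $\|\no\|_{H^4}$ of the hypotheses. The last section of \cite{HSS} sketches an
extension to $p=\rho^\gamma$ in a different norm, which we do not consider.
\end{remark}

\subsection{Methodology and outline of the paper}
We work with a norm $\cN$ that contains all derivatives of $(\eta,f)$ of orders $1$ to $8$, and weighted
derivatives of $\eta$ of higher order. Sections~\ref{S:TECH} and~\ref{S:BOOT} provide the product and div--curl lemmas and
the differentiated equations. Each formula of Prop.~\ref{P:FORMS} then serves for one step.

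In Sect.~\ref{S:VORT} we use \eqref{E:CAUCHY}. If $\p^\alpha$ contains a time derivative, then the curl of $\p^\alpha\eta$ is
of lower order \emph{pointwise}. Otherwise one integration in time suffices.

In Sect.~\ref{S:ENERGY} we apply $\pt^8$ to \eqref{E:VAR}. The Hessian of $\cL$ is symmetric, so the energy identity
takes one line. Every commutator keeps the factor $F^2$, because $\pt F=0$.

In Sect.~\ref{S:ELLIPTIC} we use \eqref{E:GRAD} to bound $D\p^\alpha(\eta,f)$ by $\pt^2\p^\alpha\eta$. Repeating this
exchange leads from any derivative to a pure time derivative. This step replaces the other four energy estimates of
\cite{HSS}, together with their Hodge-type and trace estimates. The theorem follows in Sect.~\ref{S:PROOF}.

It remains to bound $\cN(0)$ in terms of $\cS(0)$, which omits most derivatives of odd order. In \cite{HSS} the initial
values of such derivatives enter the constants through the bootstrap assumptions. To obtain the
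dependence on $\cS(0)$ that the theorem asserts, we estimate them in Sect.~\ref{S:DATA}. That section concerns only the
initial data. It can be skipped if the constants may depend on the left-hand side of \eqref{E:INITIAL}.

\subsection{History of prior results}
For the non-relativistic problem, a priori estimates were proved by Coutand, Lindblad, and Shkoller \cite{CLS}, and
well-posedness by Coutand and Shkoller \cite{CS1,CS2} and by Jang and Masmoudi \cite{JM1,JM2}. The form of the norm
\eqref{E:NORM}, the higher-order Hardy inequality, and the integration by parts in Lemma~\ref{L:NORMAL} come from
\cite{CLS,CS1,CS2}. From \cite{HSS} we take the proper-time formulation and the use of $v\cdot v=-1$ to control
components along $v$. Jang, LeFloch, and Masmoudi \cite{JLM} proved relativistic a priori estimates in other weighted norms.

The closest work to our method is that of Ifrim and Tataru \cite{IT} and its relativistic version by Disconzi, Ifrim, and
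Tataru \cite{DIT}, which establish well-posedness at low regularity in Eulerian coordinates. The strategy of
differentiating the wave part of the system only along the flow, and recovering the rest from the vorticity and
degenerate elliptic estimates, is theirs. Lemma~\ref{L:TANGENTIAL} is a first-order Lagrangian counterpart of those
elliptic estimates, and they too localize to make nonlinear terms small, as we do in Sect.~\ref{S:DATA}. Their norms
differ from $\cS$: with eight material derivatives they require $H^8$ regularity in the interior. More recent work treats
the linearized equations for an ideal gas \cite{Luczak}, global expanding solutions \cite{DHL}, and bulk viscosity \cite{Zhong}.

Action principles such as the one behind \eqref{E:VAR} are classical \cite{Taub,Brown}. So is the conservation of vorticity
\eqref{E:CAUCHY} \cite{Synge}. Its non-relativistic form, the Cauchy invariance, has been used for free-boundary estimates;
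see \cite{DK} and the references there.

\section{Technical Lemmas}\label{S:TECH}

\subsection{Hardy inequalities}

\begin{lemma}\label{L:HARDY}
If $u\in H^4(\fM)$ vanishes on $\p\fM$, then $\|u/d\|_{H^3}\lesssim\|u\|_{H^4}$. For every smooth $u$,
\begin{equation}\label{E:HARDY}
\|u\|\le6\|d\,u\|+2\|d\,\p_3u\| .
\end{equation}
\end{lemma}

\begin{proof}
We have $1/d=1/y^3+1/(1-y^3)$ and $u/y^3=\int_0^1(\p_3u)(y^1,y^2,ty^3)\,dt$. The integrand has $H^3$ norm at most
$t^{-1/2}\|u\|_{H^4}$, which is integrable in $t$. The term $u/(1-y^3)$ is symmetric. For \eqref{E:HARDY}, integrate by parts:
$\int u^2=\int((d')^2+4d)u^2=6\int d\,u^2-2\int d\,d'u\,\p_3u$.
\end{proof}

\subsection{Product estimates}
For a vector-valued function $W(\tau,y)$ and $6\le m\le9$, let $\cR_m$ be the sum of all products
\begin{equation}\label{E:PRODUCTS}
\pi=|\p^{\beta_1}W|\cdots|\p^{\beta_N}W|,\qquad N\ge1,\quad 1\le|\beta_j|\le\min(m-1,7),\quad \sum_j|\beta_j|\le m .
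\end{equation}
Let $\Phi$ be smooth near a compact set that contains the range of $W$, and let $m\le8$. By the chain rule,
\begin{equation}\label{E:CHAIN}
\begin{aligned}
\p^\alpha\Phi(W)&=\Phi'(W)\p^\alpha W+O(\cR_m) &&\text{if } |\alpha|=m,\\
\p^\beta\Phi(W)&=O(\cR_m) &&\text{if } 1\le|\beta|<m .
\end{aligned}
\end{equation}
The error in the first line contains only products with $N\ge2$.

\begin{lemma}[\textbf{Products}]\label{L:PRODUCT}
The products \eqref{E:PRODUCTS} satisfy
\begin{align*}
\|\pi\|&\lesssim\Big([W]_5+\sum_{1\le|\beta|\le2}\|\p^\beta W\|_{L^\infty}\Big)^N &&\text{if } m=6,\\
\|\pi\|&\lesssim[W]_6^N &&\text{if } m=7,\\
\|d\,\pi\|&\lesssim\Big([W]_6+\sum_{|\beta|=7}\|d\,\p^\beta W\|\Big)^N &&\text{if } m=8,9 .
\end{align*}
The same bounds hold on the unit cube, with $d$ replaced by any function of $y$ that is bounded in $C^2$.
\end{lemma}

\begin{proof}
We use $H^2\subset L^\infty$ and $H^1\subset L^6$. Put the factors of order at most $2$ in $L^\infty$; for $m\ge7$ their $H^2$ norms
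are bounded by $[W]_6$. If at most one factor remains, we are done. Otherwise we list the orders of the remaining factors.
For $m=6$ they are $(3,3)$, and $[W]_5$ bounds both factors in $H^1$. For $m\ge7$, the quantity $[W]_6$ bounds every factor of
order at most $4$ in $H^1$. This settles $(3,3)$, $(3,4)$, $(4,4)$, and $(3,3,3)$, and hence the case $m=7$.
There remain $(3,5)$, $(3,6)$, and $(4,5)$. In the first two cases, $d\,\p^\beta W\in H^2$ for $|\beta|=3$, and the other factor is in
$L^2$. In the last, $d\,\p^\beta W\in H^1$ for $|\beta|=5$, and the other factor is in $H^1$.
\end{proof}

\subsection{Div--curl estimates}
Fix $\tau$. For $X:\fM\to\mathbb R^{1+3}$ define the $3\times3$ matrix $B_i^j=\A^j\cdot\p_iX$, and
\begin{gather*}
\dv X=\tr B,\qquad Q(X)=\tr(B^2)-(\tr B)^2,\\
\cC X=\big(\p_iX\cdot\p_j\eta-\p_jX\cdot\p_i\eta,\ \ v\cdot\p_iX\big)_{i,j}.
\end{gather*}
Thus $\cC X$ collects the spatial curl of $X$ and the part of $DX$ along $v$. Let $h^{ij}=\A^i\cdot\A^j$.
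We will use the identity
\begin{equation}\label{E:NULL}
\int q\,(\p_iu\,\p_jz-\p_ju\,\p_iz)=\int z\,(\p_iq\,\p_ju-\p_jq\,\p_iu),
\end{equation}
which holds if $qz=0$ on $\p\fM$, and also if $i,j\le2$.

\begin{lemma}[\textbf{Div--curl estimates}]\label{L:DIVCURL}
With constants depending only on a bound for $|\M|+|D\M|+\J^{-1}$, the matrix $h^{ij}$ is uniformly positive definite, and
\begin{gather}
h^{ji}B_i^l=h^{li}B_i^j+O(|\cC X|), \label{E:SYM}\\
\tr(B^2)\ge c|DX|^2-C|\cC X|^2, \label{E:TRACE}\\
|DX|\lesssim|\pb X|+|\dv X|+|\cC X|, \label{E:POINTWISE}\\
\Big|\int q\,Q(X)\Big|\lesssim\int(|q|+|Dq|)\,|X|\,|DX|\qquad\text{if } q=0 \text{ on }\p\fM, \label{E:Q}\\
\|d\,DX\|\lesssim\|d\dv X\|+\|d\,\cC X\|+\|X\|, \label{E:INTERIOR}\\
\|DX\|_{(\kappa)}\lesssim\|\A^3\cdot DX\|_{(\kappa)}+\|\dv X\|_{(\kappa)}+\|\cC X\|_{(\kappa)}+\|X\| . \label{E:SLAB}
\end{gather}
\end{lemma}

\begin{proof}
The metric $g$ is positive definite on $v^\perp$. The $\A^j$ form a basis of $v^\perp$, with dual basis
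$e_j=\p_j\eta+(v\cdot\p_j\eta)v$. The matrix $E_{ij}=\p_iX\cdot e_j$ is symmetric up to $O(|\cC X|)$. Moreover
$B_i^j=E_{il}h^{lj}$ and $|DX|\lesssim|E|+|\cC X|$. This gives \eqref{E:SYM}. It also gives \eqref{E:TRACE}, because $\tr(B^2)$ is the
squared $h$-norm of the symmetric part of $E$ minus that of its antisymmetric part. All entries of $E$ other than $E_{33}$ are
$O(|\pb X|+|\cC X|)$, and $\dv X=h^{ij}E_{ij}$ with $h^{33}\ge c$. This gives \eqref{E:POINTWISE}.

Next,
\[
Q(X)=2\sum_{i<j}(B_i^jB_j^i-B_i^iB_j^j)=2\sum_{i<j}\A^j_\mu\A^i_\nu\,(\p_iX^\mu\p_jX^\nu-\p_jX^\mu\p_iX^\nu),
\]
so \eqref{E:Q} follows from \eqref{E:NULL}. By \eqref{E:TRACE},
\[
c|DX|^2\le Q(X)+(\dv X)^2+C|\cC X|^2 .
\]
Integrating this against $d^2$ and using \eqref{E:Q} proves \eqref{E:INTERIOR}. For \eqref{E:SLAB}, integrate against $d^\kappa$.
The terms of $Q(X)$ with $j=3$ are $O(|\A^3\cdot DX||DX|)$. By \eqref{E:NULL}, the term $(i,j)=(1,2)$ contributes
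$O(\int d^\kappa|X||DX|)$. In both cases Young's inequality finishes the proof.
\end{proof}

\section{Bootstrap Assumption and Basic Estimates}\label{S:BOOT}

\subsection{The auxiliary norm}
Put $G=F/d$ and $\phi=G/\J$, so that $f=d\phi$. At $\tau=0$ we have $F\J^{-2}=\no/\vo^0$, so both $\no$ and $\no/\vo^0$ are
bounded in $H^4$. By Lemma~\ref{L:HARDY}, their quotients by $d$ are bounded in the algebra $H^3$, and by \eqref{E:DATA} these
quotients are bounded below. Hence $\vo^0$ and $G$ are bounded in $H^3$. Since $DF=2\vo^0D\no-(\vo^0)^2D(\no/\vo^0)$, we obtain
\begin{equation}\label{E:FG}
\|F\|_{H^4}+\|G\|_{H^3}+\|1/G\|_{L^\infty}\lesssim1 .
\end{equation}
From now on
\[
U=(\eta,f),\qquad W=(\M,\,a,\,f,\,\pt f,\,G,\,\Omega),
\]
and $\cR_m$ refers to this $W$. By Prop.~\ref{P:FORMS}, each of $\phi$, $b$, $\bD f$, and $\omega$ is a smooth function of $W$. We define
\[
\cN(\tau)=[U]_8+\sum_{|\gamma|=9}\|\p^\gamma\eta\|_{(1)}+\sum_Z\|d\,DZ\eta\| .
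\]

\begin{proposition}[\textbf{The norm at the initial time}]\label{P:DATA}
Under the assumptions \eqref{E:DATA},
\begin{equation}\label{E:INITIAL}
\cN(0)+\|\Omega\|_{H^3}+\|d\,\pb^4\Omega\|\lesssim1 .
\end{equation}
\end{proposition}

The proof is in Sect.~\ref{S:DATA}. Since $G$ and $\Omega$ do not depend on $\tau$, it follows that at every time
\begin{equation}\label{E:WBOUNDS}
\begin{gathered}
[W]_5\lesssim1+[U]_7,\qquad [W]_6\lesssim1+[U]_8,\qquad
\sum_{|\beta|=7}\|d\,\p^\beta W\|\lesssim[U]_8+\sum_{|\gamma|=9}\|\p^\gamma\eta\|_{(1)},\\
\|d\,\pt^8\M\|+\|d\,\pb^4(\M,a,f,\Omega)\|\lesssim1+\cN .
\end{gathered}
\end{equation}

\subsection{Bootstrap assumption}
Until Sect.~\ref{S:PROOF} we assume that
\begin{equation}\label{E:BOOT}
\cN(\tau)\le A\qquad\text{for } \tau\in[0,T].
\end{equation}
We write $P(A)$ for constants that depend on $A$ and $\Mo$. We take $T\le1$ so small, in terms of $A$ and $\Mo$, that each of
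the finitely many quantities $TP(A)$ below is at most $1$. The constants in $\lesssim$ do \emph{not} depend on $A$.

For the energy estimate we need the part of $\cR_8$ that is formed from time derivatives of $\M$:
\[
\cT=\sum|\pt^{k_1}\M|\cdots|\pt^{k_N}\M|,\qquad N\ge1,\quad1\le k_j\le7,\quad\sum_jk_j\le8 .
\]

\begin{lemma}[\textbf{Lower-order bounds}]\label{L:LOW}
If $T$ is small in terms of $A$ and $\Mo$, then on $[0,T]$
\begin{gather}
|W|+|\bD\M|+|DG|+\J^{-1}+G^{-1}+(1-f)^{-1}\lesssim1, \label{E:H}\\
c_s^2\,\xi\cdot\xi\le1-c, \label{E:CAUSAL}\\
[U]_7+\|\cR_6\|+\|d\,\cT\|\lesssim1,\qquad \|\cR_7\|+\|d\,\cR_9\|\le P(A). \label{E:LOW}
\end{gather}
\end{lemma}

\begin{proof}
Integration in time gives $[U]_7\le C+TP(A)$. Let $|\beta|\le2$ and $u=\p^\beta W(\tau)-\p^\beta W(0)$. Then $\|u\|\le TP(A)$ and
$\|u\|_{H^2}\le P(A)$, so $\|u\|_{L^\infty}\lesssim\|u\|^{1/4}\|u\|_{H^2}^{3/4}$ is as small as we wish. Now
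$\|\p^\beta W(0)\|_{L^\infty}\lesssim1$ by \eqref{E:INITIAL}, and \eqref{E:H}, \eqref{E:CAUSAL} hold at $\tau=0$ by
\eqref{E:TIMEZERO}, \eqref{E:DATA}, and \eqref{E:FG}. Hence these bounds persist. The estimates of $\cR_6$, $\cR_7$, and $\cR_9$ follow from
Lemma~\ref{L:PRODUCT} and \eqref{E:WBOUNDS}, which also give $\|d\,\cT(0)\|\lesssim1$. In $\cT$, a factor $|\pt^7\M|$ can be
accompanied only by the bounded factor $|\pt\M|$. Therefore $|\pt\cT|\lesssim|\pt^8\M|+\cR_9$ almost everywhere, and
$\|d\,\cT\|\le C+TP(A)$.
\end{proof}

\subsection{The differentiated equations}
For $6\le m=|\alpha|\le8$ we write
\begin{gather*}
X=\p^\alpha\eta,\qquad w=\p^\alpha f,\qquad \psi=\p^\alpha\phi,\\
\cI_\alpha=|\pt^2X|+|\pt w|+|\p^\alpha G|+|\cC X|+\cR_m .
\end{gather*}
The next lemma, like Lemmas~\ref{L:CURL}, \ref{L:NORMAL}, and~\ref{L:TANGENTIAL}, is a statement at a fixed time.
These four lemmas assume only \eqref{E:H}.

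\begin{lemma}\label{L:DIFF}
If \eqref{E:H} holds, then
\begin{gather}
|X|+|\pt X|+|w|+|d\,\psi|\lesssim\cR_m, \label{E:D0}\\
\phi\dv X=-\psi+O(|\p^\alpha G|+\cR_m), \label{E:D1}\\
\p_iw=d'\phi B_i^3+O(d|DX|+\cI_\alpha), \label{E:D2}\\
\p_3w=d\,\p_3\psi+(\alpha_3+1)d'\psi+O(\cR_m). \label{E:D3}
\end{gather}
\end{lemma}

\begin{proof}
The functions $X$ and $\pt X$ are derivatives of $D\eta$ or $a$, of orders $m-2$ and $m-1$. The function $w$ is a derivative of
$\bD f$ of order $m-2$ or $m-1$. So all three are $O(\cR_m)$, by \eqref{E:CHAIN}. The Leibniz rule for $f=d\phi$, with $d$
quadratic in $y^3$, gives $w=d\,\psi+O(\cR_m)$ and \eqref{E:D3}. Applying \eqref{E:CHAIN} to $\phi=G/\J$ gives
$\psi=\J^{-1}\p^\alpha G-\phi\,\A^K\cdot\p_KX+O(\cR_m)$, and hence \eqref{E:D1}. Applying it to $\p_if=b\cdot\p_i\eta$ gives
\[
\p_iw=b\cdot\p_iX+O(|\pt^2X|+|\pt w|+\cR_m).
\]
Since $b=\nabla(d\phi)=d'\phi\,\A^3+O(d)$, this proves \eqref{E:D2}.
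\end{proof}

\section{Vorticity Estimates}\label{S:VORT}

By \eqref{E:CAUCHY} and $v\cdot v=-1$,
\begin{equation}\label{E:CV}
\cC v=\big(S^{-1}\Omega_{ij}+(a\cdot\p_i\eta)(v\cdot\p_j\eta)-(a\cdot\p_j\eta)(v\cdot\p_i\eta),\ \ 0\big).
\end{equation}
The coefficients of the operator $\cC$ are entries of $\M$, and $Dv$ consists of entries of $\pt\M$. So the Leibniz rule gives
\begin{equation}\label{E:COMM}
|\cC\p^\gamma v|\lesssim|\p^\gamma(\cC v)|+\sum_{\beta<\gamma}|\p^\beta\pt\M|\,|\p^{\gamma-\beta}\M| .
\end{equation}

\begin{lemma}\label{L:CURL}
Assume \eqref{E:H}. If $6\le m=|\alpha|\le8$ and $\alpha_0\ge1$, then $|\cC\p^\alpha\eta|\lesssim\cR_m$. Moreover
\begin{equation}\label{E:CURL8}
|\cC\pt^8\eta|\lesssim|\pt^9\eta|+\cT .
\end{equation}
\end{lemma}

\begin{proof}
Write $\p^\alpha\eta=\p^\gamma v$ with $|\gamma|=m-1$. Since \eqref{E:CV} is a smooth function of $W$, the right-hand side of
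\eqref{E:COMM} is $O(\cR_m)$. For $\p^\gamma=\pt^7$, note that $S^{-1}\Omega$ is a function of $y$ and $\M$. The other terms of \eqref{E:CV}
are linear in $a$, which consists of entries of $\pt\M$. So every term on the right-hand side of \eqref{E:COMM} is $O(\cT)$, except those
containing $\pt^7a=\pt^9\eta$.
\end{proof}

\begin{proposition}\label{P:VORT}
Under the bootstrap assumption, $\|\cC D^3\eta\|+\|d\,\cC\pb^4\eta\|\lesssim1$.
\end{proposition}

\begin{proof}
Both quantities vanish at $\tau=0$, and $\pt(\cC X)=\cC\pt X+O(|DX|)$. For $X=D^3\eta$ the right-hand side is $O(\cR_7)$, by
Lemma~\ref{L:CURL}. For $X=\pb^4\eta$ it is $O(|\pb^4(\M,a,f,\Omega)|+\cR_9)$, by \eqref{E:COMM}, \eqref{E:CV}, and \eqref{E:CHAIN}.
By \eqref{E:WBOUNDS} and \eqref{E:LOW}, integration in time bounds both norms by $TP(A)$.
\end{proof}

\section{The Energy Estimate for the Time Derivatives}\label{S:ENERGY}

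\begin{proposition}\label{P:ENERGY}
Under the bootstrap assumption, $\|\pt^8U\|+\|\pt^9\eta\|_{(1)}\lesssim1$.
\end{proposition}

\begin{proof}
Let $X=\pt^8\eta$ and $Y=\pt X$.

\medskip\noindent
\textbf{Step 1. The energy identity.}
Let $H^{KL}_{\mu\nu}=\p^2\cL/\p\M^\mu_K\p\M^\nu_L$. Applying $\pt^8$ to \eqref{E:VAR} gives
\[
F\,\pt^2X_\mu=\p_K\big(H^{KL}_{\mu\nu}\p_LX^\nu+R^K_\mu\big).
\]
Since $\cL$ is $F^2$ times a smooth function of $(F,\M)$, the chain rule shows that
\[
|H|+|\pt H|\lesssim d^2,\qquad |R|\lesssim d^2\cT,\qquad |\pt R|\lesssim d^2(|\bD X|+\cR_9).
\]
Contract the equation with $Y^\mu$ and integrate over $\fM$. There are no boundary terms, because $H$ and $R$ vanish on $\p\fM$.
By the symmetry $H^{KL}_{\mu\nu}=H^{LK}_{\nu\mu}$, the energy
\[
\cE=\frac12\int\Big(F\,Y\cdot Y-H^{00}(Y,Y)+H^{ij}(\p_iX,\p_jX)\Big)+\int R^i\cdot\p_iX
\]
satisfies
\[
\frac{d\cE}{d\tau}=\int\Big(\tfrac12(\pt H^{KL})(\p_KX,\p_LX)+\pt R^K\cdot\p_KX\Big).
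\]
The right-hand side is at most $P(A)$, and $\cE(0)\lesssim1$. Hence $\cE\le C$ on $[0,T]$.

\medskip\noindent
\textbf{Step 2. The Hessian.}
Let primes denote derivatives along a straight line in the space of matrices $\M$. The function $\cL$ is homogeneous of degree one in
$(\ell,\J)$, and $\J^2\cL_{\J\J}=FSc_s^2$ at $\ell=1$. Therefore
\[
\cL''=F(S-1)\,\ell''-FSf\,\frac{\J''}{\J}+FSc_s^2\Big(\frac{\J'}{\J}-\ell'\Big)^2 .
\]
Let $\Pi(Y)=Y\cdot Y+(v\cdot Y)^2$ be the squared length of the projection of $Y$ onto $v^\perp$.
If we vary $v$ in the direction $Y$, then $\ell'=-v\cdot Y$, $\ell''=-\Pi(Y)$, $\J'=\J\A^0\cdot Y$, and $\J''=0$.
If we vary $D\eta$ in the direction $DX$, then $\ell'=\ell''=0$, $\J'=\J\dv X$, and $\J''=-\J Q(X)$. Thus
\begin{align}
F\,Y\cdot Y-H^{00}(Y,Y)&=FS\big(\Pi(Y)-c_s^2(\xi\cdot Y)^2\big)-F(v\cdot Y)^2, \label{E:KINETIC}\\
H^{ij}(\p_iX,\p_jX)&=FS\big(fQ(X)+c_s^2(\dv X)^2\big). \label{E:POTENTIAL}
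\end{align}

\medskip\noindent
\textbf{Step 3. Coercivity.}
Differentiating $v\cdot v=-1$ gives $v\cdot Y=-\frac12\sum_{k=1}^7\binom8k\pt^{k-1}a\cdot\pt^{7-k}a$.
Hence $|\pt(v\cdot Y)|\lesssim|Y|+\cR_7$. Integrating this bound and $\pt X=Y$ in time, we get
\begin{equation}\label{E:VY}
\|v\cdot Y\|_{(1)}+\|d\,X\|\le C+TP(A)\lesssim1 .
\end{equation}
Since $\xi\in v^\perp$, we have $(\xi\cdot Y)^2\le(\xi\cdot\xi)\,\Pi(Y)$. By \eqref{E:CAUSAL} and \eqref{E:VY}, the integral of
\eqref{E:KINETIC} is at least $c\|Y\|_{(1)}^2-C$.

In \eqref{E:POTENTIAL} we use \eqref{E:TRACE} near the boundary and integrate $Q(X)$ by parts away from it. Let $0<\delta\le1/2$ and
$\zeta=\delta/(\delta+d)$, so that $\delta\le\zeta\le1$ and $\zeta d\le\delta$. As $c_s^2\ge f$,
\[
H^{ij}(\p_iX,\p_jX)\ge\zeta FSf\tr(B^2)+q\,Q(X),\qquad q=(1-\zeta)FSf=\frac{d^3}{\delta+d}\,GS\phi .
\]
Here $FSf$ is comparable to $d^2$, and $|q|+|Dq|\le C_\delta d^2$. By \eqref{E:TRACE}, \eqref{E:CURL8}, and \eqref{E:Q},
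\[
\int H^{ij}(\p_iX,\p_jX)\ge c\delta\|d\,DX\|^2-C\delta\|Y\|_{(1)}^2-C\|d\,\cT\|^2-C_\delta\|d\,X\|\,\|d\,DX\| .
\]
Also $|\int R^i\cdot\p_iX|\lesssim\|d\,\cT\|\,\|d\,DX\|$. We fix $\delta$ so small that $C\delta\|Y\|^2_{(1)}$ is absorbed by the integral of
\eqref{E:KINETIC}. Then $\cE\le C$, \eqref{E:LOW}, \eqref{E:VY}, and Young's inequality give $\|Y\|_{(1)}+\|d\,DX\|\lesssim1$.
Finally, $\|X\|\lesssim1$ by \eqref{E:HARDY}, and $f=F/\J$ gives $|\pt^8f|\lesssim d\,(|\bD X|+\cT)$.
\end{proof}

\section{Bounds for the Spatial Derivatives via Elliptic Estimates}\label{S:ELLIPTIC}

In the next two lemmas we assume \eqref{E:H} and use the notation of Lemma~\ref{L:DIFF}, with $m=|\alpha|\in\{6,7\}$ and $\kappa\in\{0,1\}$.

\begin{lemma}[\textbf{Vertical derivatives}]\label{L:NORMAL}
We have $\|D\p^\alpha U\|_{(\kappa)}\lesssim\|\pb X\|_{(\kappa)}+\|\cI_\alpha\|_{(\kappa)}$.
\end{lemma}

\begin{proof}
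By \eqref{E:POINTWISE}, \eqref{E:D1}, and \eqref{E:D2},
\begin{equation}\label{E:BYPSI}
|DX|+|Dw|\lesssim|\psi|+|\pb X|+\cI_\alpha ,
\end{equation}
so it suffices to bound $\psi$. By \eqref{E:BYPSI} and \eqref{E:D0}, $d|DX|\lesssim|\pb X|+\cI_\alpha$. By \eqref{E:D1},
$\phi B_3^3=-\psi+O(|\pb X|+\cI_\alpha)$. Comparing \eqref{E:D2} for $i=3$ with \eqref{E:D3}, we find
\[
d\,\p_3\psi+(\alpha_3+2)\,d'\psi=O(|\pb X|+\cI_\alpha).
\]
Multiply by $d^\kappa d'\psi$ and integrate by parts in $y^3$. The left-hand side becomes
\begin{equation}\label{E:ODE}
\int d^\kappa\Big(\big(\alpha_3+\tfrac{3-\kappa}2\big)(d')^2-\tfrac12d\,d''\Big)\psi^2\ \ge\ \tfrac14\|\psi\|_{(\kappa)}^2 .
\end{equation}
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{lemma}[\textbf{Tangential derivatives}]\label{L:TANGENTIAL}
If $\alpha_3=0$, then $\|D\p^\alpha U\|_{(\kappa)}\lesssim\|\cI_\alpha\|_{(\kappa)}+\|\cR_m\|$.
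\end{lemma}

\begin{proof}
Let $\cK=\cI_\alpha+d|DX|$. By \eqref{E:INTERIOR}, \eqref{E:D0}, and \eqref{E:D1}, we have
$\|\cK\|_{(\kappa)}\lesssim\|\cI_\alpha\|_{(\kappa)}+\|\cR_m\|$. So it suffices to bound $\|D\p^\alpha U\|_{(\kappa)}$ by $\|\cK\|_{(\kappa)}$.

Since $\alpha_3=0$, we have $w=d\,\psi$. The function $z=d^\kappa w=d^{\kappa+1}\psi$ vanishes on $\p\fM$, and
\[
|Dz|\le d^\kappa(|Dw|+|\psi|),\qquad |w|\lesssim\cK,\qquad |z||DX|\le d^\kappa|\psi|\,\cK .
\]
We write $\simeq$ for equality up to $O\big(\int d^\kappa\cK\,(|Dw|+|\psi|)\big)$. Testing \eqref{E:D2} against $h^{ij}\p_jz$ gives
\begin{equation}\label{E:TEST}
\int h^{ij}\p_iw\,\p_jz-\int d'\phi\,h^{ij}B_i^3\,\p_jz\simeq0 .
\end{equation}
Both terms have a favorable sign. For the first, since $\kappa w^2\le d^\kappa|w||\psi|$,
\[
\int h^{ij}\p_iw\,\p_jz=\int d^\kappa h^{ij}\p_iw\,\p_jw-\frac\kappa2\int\p_i(d'h^{i3})\,w^2\simeq\int d^\kappa h^{ij}\p_iw\,\p_jw .
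\]
For the second we use, in this order, \eqref{E:SYM}, \eqref{E:NULL}, \eqref{E:D1}, and an integration by parts:
\begin{align*}
-\int d'\phi\,h^{ij}B_i^3\,\p_jz
&\simeq-\int d'\phi\,h^{3i}(\A^j\cdot\p_iX)\,\p_jz
\simeq-\int d'\phi\,h^{3i}(\A^j\cdot\p_jX)\,\p_iz\\
&\simeq\int d'h^{3i}\,\psi\,\p_i(d^{\kappa+1}\psi)
\simeq\frac{\kappa+1}2\int d^\kappa h^{33}(d'\psi)^2 .
\end{align*}
As $\psi^2=(d'\psi)^2+4w\psi$, \eqref{E:TEST} yields $\|Dw\|_{(\kappa)}+\|\psi\|_{(\kappa)}\lesssim\|\cK\|_{(\kappa)}$.
By \eqref{E:D2} and $1\le|d'|+4d$, we have $|\A^3\cdot DX|\lesssim|Dw|+\cK$. Now \eqref{E:SLAB} and \eqref{E:D1} give
$\|DX\|_{(\kappa)}\lesssim\|\cK\|_{(\kappa)}+\|X\|$, and $\|X\|\lesssim\|\cR_m\|$ is also admissible.
\end{proof}

\begin{proposition}[\textbf{The main estimate}]\label{P:ELLIPTIC}
Under the bootstrap assumption, $\cN\lesssim1$ on $[0,T]$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Order $8$.}
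Let $m=6$ and $\kappa=0$. By \eqref{E:FG}, \eqref{E:LOW}, Lemma~\ref{L:CURL}, and Prop.~\ref{P:VORT},
\begin{equation}\label{E:IALPHA}
\|\cI_\alpha\|_{(\kappa)}+\|\cR_m\|\lesssim1+\|\pt^2X\|_{(\kappa)}\qquad\text{for } |\alpha|=m .
\end{equation}
We claim that $\|D\p^\alpha U\|_{(\kappa)}\lesssim1$ for $|\alpha|=m$.

For $\alpha_3=0$ we use Lemma~\ref{L:TANGENTIAL} and descending induction on $\alpha_0$. If $\alpha_0=m$, then $\pt^2X$ is bounded by
Prop.~\ref{P:ENERGY}. Otherwise $\pt^2X$ is a component of $D\p^\beta\eta$ with $|\beta|=m$, $\beta_3=0$, and $\beta_0=\alpha_0+2$.

For $\alpha_3\ge1$ we use Lemma~\ref{L:NORMAL} and induction on $\alpha_3$. Both $\pb X$ and $\pt^2X$ consist of terms $\p_3\p^\beta\eta$ with
$|\beta|=m$ and $\beta_3=\alpha_3-1$. This proves the claim. Together with Prop.~\ref{P:ENERGY} and \eqref{E:LOW}, it gives $[U]_8\lesssim1$.

\medskip\noindent
\textbf{Step 2. Order $9$.}
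Now $\|\cR_7\|\lesssim1$, by Step~1 and Lemma~\ref{L:PRODUCT}. Every $\alpha$ of order $7$ has $\alpha_0\ge1$, so $\p^\alpha G=0$ and
Lemma~\ref{L:CURL} applies. Hence \eqref{E:IALPHA} holds with $m=7$ and $\kappa=1$. The same induction gives
$\|\p^\gamma\eta\|_{(1)}\lesssim1$ for $|\gamma|=9$.

\medskip\noindent
\textbf{Step 3. The terms $DZ\eta$.}
Now $\|d\,\cR_8\|\lesssim1$, by Steps~1 and~2, \eqref{E:WBOUNDS}, and Lemma~\ref{L:PRODUCT}. So $\|d\,\cC Z\eta\|\lesssim1$, by
Lemma~\ref{L:CURL} and Prop.~\ref{P:VORT}. Since $Z$ commutes with $d$, \eqref{E:D1} gives
$|d\dv Z\eta|\lesssim|Zf|+|ZF|+d\,\cR_8$, which is bounded in $L^2$. Thus $\|d\,DZ\eta\|\lesssim1$, by \eqref{E:INTERIOR}.
\end{proof}

\section{Proof of the Main Theorem}\label{S:PROOF}

Let $C_1=C_1(\Mo)$ be a bound for $\cN$ in both Prop.~\ref{P:DATA} and Prop.~\ref{P:ELLIPTIC}. Take $A=2C_1$, and let $T$ be the
corresponding small time. On any interval $[0,T']$ with $T'\le\min(T,T_*)$, the assumption \eqref{E:BOOT} implies $\cN\le A/2$.
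Since $\cN$ is continuous, $\cN\le C_1$ on $[0,\min(T,T_*)]$.

As $F\lesssim d$ and $\|\eta\|\lesssim1$, this bounds the first and third quantities in \eqref{E:NORM}. By \eqref{E:CAUCHY} and \eqref{E:CHAIN},
\[
\|\omega\|_{H^3}+\|d\,\pb^4\omega\|\lesssim1+\|\cR_7\|+\|d\,\pb^4(\M,a,f,\Omega)\|+\|d\,\cR_8\|\lesssim1 .
\]
Finally, $F\J^{-2}=f/\J$ and $D(F\J^{-2})=2\J^{-1}Df-\J^{-2}DF$ are smooth functions of $(W,DF)$, and $[(W,DF)]_6\lesssim1$.
By \eqref{E:CHAIN} and Lemma~\ref{L:PRODUCT} with $m=7$, their derivatives of order at most $6$ are bounded in $L^2$. This bounds the second
quantity in \eqref{E:NORM}. Hence $\cS(\tau)\le C$. Since $\cS(0)\ge\|D\eta(0)\|^2=3|\fM|$, the theorem follows. \qed

\section{The Norm at the Initial Time}\label{S:DATA}

We now prove Prop.~\ref{P:DATA}. All functions in this section are evaluated at $\tau=0$. Besides Sect.~\ref{S:TECH} and \eqref{E:FG},
we use only Lemmas~\ref{L:DIFF}, \ref{L:CURL}, and~\ref{L:NORMAL}. We first verify their hypothesis \eqref{E:H}, by means of the
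Raychaudhuri identity for the divergence of $v$.

\begin{lemma}\label{L:LIP}
At $\tau=0$ we have $|Dv|+|\pt^2(\J^{-2})|\lesssim1$ and $|\pt f|+|\pt^2f|\lesssim d$, and \eqref{E:H} holds.
\end{lemma}

\begin{proof}
By \eqref{E:DATA}, the functions $a$, $Df$, $\omega$, and $F\pt^2(\J^{-2})$ are bounded in $H^3\subset C^1$. The last of them vanishes on
$\p\fM$, so $\pt^2(\J^{-2})=O(1)$. Let $\Lambda=1+|Dv|$ and $\theta=\pt\ln\J=\A^K\cdot\p_Kv=O(\Lambda)$.
From $\pt^2(\J^{-2})=\J^{-2}(4\theta^2-2\pt\theta)$ and $f=F/\J$ we get
\begin{equation}\label{E:THETA}
\pt\theta=2\theta^2+O(1),\qquad \pt f=-f\theta,\qquad \pt^2f=-f\theta^2+O(f).
\end{equation}
We have $\pt\A^K=-(\A^K\cdot\p_Lv)\A^L$ and $\cC v=(\omega_{ij},0)=O(1)$. So by \eqref{E:TRACE},
\[
\pt\theta=\A^K\cdot\p_Ka-(\A^K\cdot\p_Lv)(\A^L\cdot\p_Kv)\le\A^0\cdot\pt a-c|Dv|^2+C\Lambda .
\]
Next we differentiate \eqref{E:GRAD} in $\tau$. Here $\pt\nabla f=\nabla\pt f-(b\cdot\p_Lv)\A^L$, and
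$b\cdot\p_Lv=-\frac12(1-f)\,a\cdot\p_Lv=O(\Lambda)$. Thus
\[
\tfrac12(1-f)\,\pt a=-\A^i\p_i\pt f-\xi\,\pt^2f+O(\Lambda).
\]
By \eqref{E:TIMEZERO}, \eqref{E:THETA}, and $c_s\le1$, this gives $\A^0\cdot\pt a\le\theta^2+C|v^i\p_i\pt f|+C\Lambda$.
Combining the last bound with the two formulas for $\pt\theta$, we obtain
\begin{equation}\label{E:RAY}
\Lambda^2\lesssim\Lambda+|v^i\p_i\pt f| .
\end{equation}
At a point where $|\theta|$ is maximal, either $D\theta=0$ or $f=0$. There $D\pt f=-\theta Df=O(\Lambda)$, and so $\Lambda\lesssim1$ by \eqref{E:RAY}.
Hence $\|\theta\|_{L^\infty}\lesssim1$. By \eqref{E:GRAD}, $v^i\pt f=-\p_if-\frac12(1-f)a^i$ is bounded in $C^1$. Therefore
$v^i\p_i\pt f=O(1)+f\theta\,\p_iv^i=O(\Lambda)$ everywhere, and \eqref{E:RAY} gives $\Lambda\lesssim1$ everywhere.
The other assertions follow from \eqref{E:THETA}, \eqref{E:CAUCHY}, and \eqref{E:FG}.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{P:DATA}]
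We rescale small cubes to unit size, so that the nonlinear terms become quadratically small, and use a continuity argument in the size of the cube.

\medskip\noindent
\textbf{Step 1. Rescaling.}
By symmetry it suffices to treat the half $y^3\le1/2$ of $\fM$. Fix $y_*$ in this half, and let $0<\lambda\le1/4$. There are two cases.
In the \emph{boundary case}, $y_*^3=0$ and we set $\sigma=\lambda$. In the \emph{interior case}, $y_*^3\ge r_0>0$, we set $\sigma=1$, and the
constants may also depend on $r_0$. Let $r=\sigma\lambda$. We compose all functions with $(\tau,y)\mapsto(\lambda\tau,\,y_*+ry)$,
$y\in[0,1]^3$. In Steps 1--4, derivatives and norms refer to the new variables on the unit cube. Put
\begin{gather*}
\tU=(\te,\tf)=(\eta/r,\ f/\sigma^2),\qquad \td=d/\sigma^2,\qquad \tilde a=\pt^2\te=(\lambda/\sigma)a,\\
\tW=(\M,\,\tilde a,\,f,\,\pt\tf,\,G,\,\lambda\Omega),
\end{gather*}
and form $\cR_m$ with $\tW$ and $\|\cdot\|_{(\kappa)}$ with $\td$. Note that $y^3\lesssim\td\le1$. We have
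$\M=(\sigma\pt\te,D\te)$ and $\tf=\td\phi$. Equation \eqref{E:GRAD} becomes
\begin{equation}\label{E:SCALED}
\A^i\p_i\tf+\sigma\A^0\pt\tf=-\tfrac12(1-f)\,\tilde a-\sigma v\,\pt\tf ,
\end{equation}
and $\cC\pt\te$ is given by \eqref{E:CV} with $(\lambda\Omega,\sigma\tilde a)$ in place of $(\Omega,a)$.

These are the original equations, apart from factors $\sigma\le1$, and \eqref{E:H} holds for them by Lemma~\ref{L:LIP}. So the proofs of
Lemma~\ref{L:DIFF} and of the first part of Lemma~\ref{L:CURL} apply to $\tU$, uniformly in $\lambda$ and $y_*$.
Lemma~\ref{L:NORMAL} holds on the cube as well. In the interior case it follows from \eqref{E:BYPSI} and \eqref{E:D0}, because $\td\gtrsim1$.
In the boundary case $\td=y^3(1-ry^3)$, so $\td'\ge1/2$ and $\td''\le0$. Then \eqref{E:ODE} remains true, and the integration by parts adds the
non-negative term $\frac12\int_{\{y^3=1\}}\td^{\kappa+1}\td'\psi^2$.

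At $\tau=0$, \eqref{E:CAUCHY} reads $\lambda\Omega_{ij}=S(\lambda\mathring\omega_{ij}-\sigma\tilde a_iv_j+\sigma\tilde a_jv_i)$, where
$\mathring\omega=\omega|_{\tau=0}$. Only the spatial derivatives of $\Omega$ are non-zero. By the chain rule, we may therefore replace $\lambda\Omega$ by
the $\tau$-independent function $\lambda\mathring\omega$ in $\tW$ and in the error terms $\cR_m$. We do so from now on.

\medskip\noindent
\textbf{Step 2. Quantities that are known to be small.}
By \eqref{E:DATA}, \eqref{E:FG}, Sobolev embedding, and Lemma~\ref{L:LIP}, the following are $O(\lambda)$ pointwise:
\begin{gather*}
D\pt\te,\qquad \p^\gamma\te\ \ (|\gamma|=4),\qquad \pt v,\qquad \pt\tf,\qquad \pt^2\tf,\qquad Df,\qquad D^2\tf,\\
\td\,\pt^2(\J^{-2}),\qquad \td\,\pt^4(\J^{-2}),\qquad D(G,\lambda\mathring\omega).
\end{gather*}
Each of the following is a function that is bounded in $L^2(\fM)$, multiplied by a scaling factor of size at most $r^2$:
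\begin{gather*}
\p^\gamma\te\ \ (|\gamma|=6,8),\qquad \td^{1/2}\pt Z\te,\qquad \td\,D\pt^8\te,\qquad D^3\tf,\\
\td\,\pt^6(\J^{-2}),\qquad D^2(G,\lambda\mathring\omega),\qquad D^3(G,\lambda\mathring\omega).
\end{gather*}
The change of variables costs a factor $r^{-3/2}$ in $L^2$. So all quantities in both lists are $O(\sqrt\lambda)$ in $L^2$ of the unit cube.

\medskip\noindent
\textbf{Step 3. Orders $8$ and $9$.}
Define
\[
\nu_j=\sum_{3\le|\gamma|\le j}\|\p^\gamma\tU\|\quad(j=7,8),\qquad
\nu=\nu_8+\sum_{|\alpha|=7}\|D\p^\alpha\tU\|_{(1)},\qquad e=\sqrt\lambda+\nu^2,
\]
and suppose that $\nu\le1$. By Step~2,
\[
[\tW]_5\lesssim\sqrt\lambda+\nu_7,\qquad [\tW]_6\lesssim\sqrt\lambda+\nu_8,\qquad
\sum_{|\beta|=7}\|\td\,\p^\beta\tW\|\lesssim\sqrt\lambda+\nu .
\]
By Lemma~\ref{L:PRODUCT}, every product with $N\ge2$ in $\cR_7$ or in $\td\,\cR_8$ is then $O(e)$ in $L^2$. In particular
$\|\cR_6\|\lesssim\nu_7+e$ and $\|\cR_7\|\lesssim\nu_8+e$. Applying the chain rule to $\tf=\td G/\J$, we also get
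\begin{equation}\label{E:FK}
\big\|\pt^k\tf+\tf\,\big(\A^i\cdot\p_i\pt^k\te+\sigma\A^0\cdot\pt^{k+1}\te\big)\big\|\lesssim e\qquad(1\le k\le8).
\end{equation}
Moreover
\begin{equation}\label{E:FEVEN}
\|\pt^k\tf\|\lesssim e\qquad(k=2,4,6,8).
\end{equation}
This follows from Step~2, using \eqref{E:FK} when $k=8$ and the chain rule for $\tf=\td G(\J^{-2})^{1/2}$ when $k\le6$.

For $|\alpha|=6$, \eqref{E:D2}, the bound $|\cC X|\lesssim|DX|$, and Step~2 give $\|D\p^\alpha\tf\|\lesssim\nu_7+e$. Hence $\nu_8\lesssim\nu_7+e$.
For $|\alpha|=7$, Lemmas~\ref{L:CURL} and~\ref{L:NORMAL} give
\[
\|D\p^\alpha\tU\|_{(1)}\lesssim\|\pb\p^\alpha\te\|_{(1)}+\|\pt^2\p^\alpha\te\|_{(1)}+\nu_8+e .
\]
If $\alpha_3=0$, the first two terms on the right have the form $\|\pt Z\te\|_{(1)}$ and are covered by Step~2. Induction on $\alpha_3$, as in
Prop.~\ref{P:ELLIPTIC}, now yields
\begin{equation}\label{E:NU}
\nu\lesssim\nu_7+e .
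\end{equation}

\medskip\noindent
\textbf{Step 4. Orders at most $7$.}
Call a quantity \emph{negligible} if, for every $\epsilon>0$, it is at most $\epsilon\nu+C_\epsilon e$. We show that $\nu_7$ is negligible.

The space with norm $\|u\|+\|\sqrt{y^3}\,Du\|$ embeds compactly in $L^2$ of the cube. Indeed, Rellich's theorem applies away from $y^3=0$. Near $y^3=0$,
the Cauchy--Schwarz inequality in $y^3$ shows that the squared $L^2$ norm of $u$ on a horizontal slice is $O(1+|\ln y^3|)$, uniformly on bounded sets.
By Ehrling's lemma, it follows that
\[
\|u\|_{H^j}\le\epsilon\|D^{j+1}u\|_{(1)}+C_\epsilon\|u\|_{H^{-1}}\qquad(0\le j\le3),
\]
where $H^{-1}$ is the dual of $H^1_0$. Let $u$ be a derivative of $\te$ or $\tf$ of order at most $7$, and let $j$ be maximal such that $D^ju$ has order at
most $7$. Then $\|D^{j+1}u\|_{(1)}\lesssim\nu$. Consequently:
\begin{equation}\label{E:PRINCIPLE}
\text{if $\|u\|_{H^{-1}}$ is negligible, then so is $\|u\|_{H^j}$.}
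\end{equation}

We sort the terms of $\nu_7$ by the number $k$ of time derivatives. For even $k$ they are negligible by Step~2, \eqref{E:FEVEN}, and \eqref{E:PRINCIPLE}.
For $k=1$ we apply \eqref{E:PRINCIPLE} to $D\pt\te$ and $\pt\tf$. Suppose that the case $k\in\{1,3,5\}$ has been treated.
Solve \eqref{E:SCALED} for $\tilde a$ and apply $\pt^k$. Since $D\tf$ is a smooth function of $\tW$, the chain rule gives
\[
\|\pt^{k+2}\te\|\lesssim\|D\pt^k\tU\|+\|\pt^k\tf\|+\|\pt^{k+1}\tf\|+\|\pt^kv\|+e .
\]
The first two terms on the right are negligible by the case $k$, and the next two by \eqref{E:FEVEN} and Step~2. The coefficients $\tf\A^i$ are uniformly Lipschitz,
so \eqref{E:FK} and Step~2 give $\|\pt^{k+2}\tf\|_{H^{-1}}\lesssim\|\pt^{k+2}\te\|+e$. The case $k+2$ now follows from \eqref{E:PRINCIPLE}.
Thus $\nu_7$ is negligible.

\medskip\noindent
\textbf{Step 5. Conclusion.}
By \eqref{E:NU} and Step~4, there is $C_2\ge1$, independent of $\lambda$ and $y_*$, such that
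\[
\nu\le C_2(\sqrt\lambda+\nu^2)\qquad\text{whenever } \nu\le1 .
\]
So $\nu\ne1/(2C_2)$ for $\lambda\le\lambda_0:=(8C_2^2)^{-2}$. Since the solution is smooth, $\nu$ is continuous in $\lambda$. It tends to $0$ as
$\lambda\to0$, because each of its terms carries a positive power of $\lambda$. Hence $\nu\le1$ at $\lambda=\lambda_0$.

We apply this first in the boundary case. Finitely many cubes then cover a layer $0\le y^3\le r_0$, with $r_0=\lambda_0^2$ depending only on $\Mo$.
We then apply it in the interior case with this $r_0$. Returning to the original variables and summing over the cubes, we bound
$\|\p^\gamma U\|$ for $3\le|\gamma|\le8$ and $\|D\p^\alpha\eta\|_{(1)}$ for $|\alpha|=7$. The terms of $\cN(0)$ of order at most $2$ are bounded by
Lemma~\ref{L:LIP}. The terms $\|\pt^9\eta\|_{(1)}$ and $\|d\,DZ\eta\|$ are bounded by \eqref{E:DATA}. Therefore $\cN(0)\lesssim1$.

Finally, $\Omega_{ij}=S(\omega_{ij}-a_iv_j+a_jv_i)$ is a smooth function of $V=(f,\omega,a,v)|_{\tau=0}$. We now know that $\|V\|_{H^3}\lesssim1$, and
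$\|d\,\pb^4V\|\lesssim1$ by \eqref{E:DATA}. The bounds for $\Omega$ in \eqref{E:INITIAL} follow from \eqref{E:CHAIN} and Lemma~\ref{L:PRODUCT}, applied to $V$.
\end{proof}

\end{document}
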